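\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\BF}{\mathbb{F}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\tCN}{\widetilde{\mathcal{N}}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\oq}{\overline{q}}
\newcommand{\oc}{\overline{c}}
\newcommand{\ph}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\cR}{\check{R}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\triangleright}
\newcommand{\tl}{\triangleleft}
\newcommand{\la}{\langle}
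\newcommand{\ra}{\rangle}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\uu}{U_q(\dot{\fgl}_n)}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A shorter tale of two shuffle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Negu\c{t} proved that the top and bottom halves of the quantum toroidal algebra $U_{q,\oq}(\ddot{\fgl}_n)$ are matrix-valued shuffle algebras, and that the whole algebra is their Drinfeld double. We give a short proof, which uses neither slope subalgebras nor the PBW presentation. The wheel conditions are solved at $q=1$, the Drinfeld currents are read off from a Gauss decomposition, and Miki's automorphism puts the result in the required position.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A quantum affine algebra can be cut in half in two ways. One cut separates the raising Drinfeld currents from the lowering ones, and the other gives the Borel subalgebras of Drinfeld and Jimbo. For the quantum toroidal algebra
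$$
U=U_{q,\oq}(\ddot{\fgl}_n),\qquad n\geq 2,
$$
only the first cut is visible in the definition. It produces the left and right halves, which are Feigin--Odesskii shuffle algebras (\cite{E,FO,Tor}). The second cut runs along the horizontal subalgebra $\uu\subset U$. Negu\c{t} showed that it leads to another pair of shuffle algebras $\CA^\pm$, whose elements are $\End(V^{\otimes k})$-valued rational functions, where $\dim V=n$ (Definition \ref{def:shuffle}). Our purpose is to give a simpler proof of his theorem.

\begin{theorem}[{\cite[Theorem 1.5]{Tale}}]\label{thm:main}
There are algebra embeddings $\CA^+\hookrightarrow U$ and $\CA^{-,\op}\hookrightarrow U$, taking $k$-tensors to vertical degree $k$ and $-k$ respectively, whose images $U^\uparrow$ and $U^\downarrow$ have the following properties.
\begin{enumerate}[leftmargin=*]
\item Multiplication identifies
$$
\tU^\uparrow=U^\uparrow\otimes U_q^\geq(\dot{\fgl}_n),\qquad \tU^\downarrow=U^\downarrow\otimes U_q^\leq(\dot{\fgl}_n)
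$$
with subalgebras of $U$, and gives an isomorphism $\tU^\uparrow\otimes\tU^\downarrow\cong U$.
\item These subalgebras carry topological coproducts which extend the Drinfeld--Jimbo coproduct of the horizontal subalgebra, and a bialgebra pairing for which $U$ is their Drinfeld double.
\end{enumerate}
\end{theorem}

\noindent As in \cite{Tale}, both halves are understood to contain the Cartan torus, generated by $\psi_1,\dots,\psi_n$ and the central elements $c,\oc$, and its two copies are identified.

\subsection{}
The original proof starts from the presentation of $U$ by root vectors of all slopes, established in the companion paper \cite{PBW}. It constructs matching elements of $\CA^\pm$ and verifies the relations between them. The coproduct is then checked on arbitrary tensors, and the pairing is shown to be well defined by moving contours. We replace these steps by three observations.

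First, at $q=1$ the wheel conditions say that a certain input of a tensor is wired to a certain output. One input cannot be wired to two outputs, and this quickly implies that $\CA^\pm$ is generated by $1$-tensors. Second, the bialgebras and their double can be built formally from the module $\End(V)[z^{\pm1}]$ over $\uu$, and Schur's lemma identifies the result with the shuffle algebras. Third, the double has Drinfeld currents in plain sight if one regards $\uu$ as the \emph{vertical} subalgebra: the two missing currents are corner entries of $1$-tensors. Their quadratic and Serre relations never need to be checked.

We use three known results, stated in Section \ref{sec:toroidal}. The non-degeneracy of the Drinfeld pairing and the RTT realization of $\uu$ are also inputs to \cite{Tale}. The third is Miki's automorphism. We use no theorem of \cite{Tale} or \cite{PBW}, and we do not recover their formulas for root vectors, which are not part of Theorem \ref{thm:main}.

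\subsection{}
Several of the tools come from earlier work. Filtering by iterated residues goes back to \cite{FHHSY} and is also used in \cite{Tale}, and our coproduct of a $1$-tensor is modeled on the one in \cite{Tale}. Our reading of the wheel conditions was suggested by the residue description of Hecke algebras in \cite{GKV}. Section \ref{sec:extended} is a completed form of Majid's double bosonization \cite{Ma}, which Grabowski \cite{Gr} applied to parabolic decompositions of quantum groups. The link between pairings and symmetrizers is that of \cite{Ro}, and Lemma \ref{lem:ideals} imitates the characterization of Kac--Moody algebras in \cite[Chapter 1]{K}.

Coproducts on toroidal algebras were also obtained in \cite{La}, by twisting Drinfeld's coproduct with a horizontal--vertical symmetry. In \cite{New}, Drinfeld double structures of the kind above are constructed for general quantum loop algebras with trivial central charge, in terms of Feigin--Odesskii algebras. We use neither construction.

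\subsection{}
The paper is organized as follows.
\begin{itemize}[leftmargin=*]
\item Section \ref{sec:shuffle} defines the \textbf{shuffle algebras} and proves that $1$-tensors generate them.
\item Section \ref{sec:toroidal} states the facts we need about \textbf{quantum toroidal} $\fgl_n$.
\item Section \ref{sec:extended} builds two \textbf{extended} algebras and their Drinfeld double.
\item Section \ref{sec:double} identifies the \textbf{double} with $U$ and its halves with the shuffle algebras.
\end{itemize}

\subsection{}\label{sub:notation}
We work over $\BF=\mathbb{Q}(q,\oq^{1/n})$, and write
$$
V=\BF^n,\qquad p=\oq^2,\qquad p_-=q^{-2n}p^{-1},\qquad \delta(x)=\sum_{k\in\mathbb{Z}}x^k.
$$
Matrix units are denoted by $E_{ij}$, antipodes by $S$, and coproducts by $\Delta(a)=a_1\otimes a_2$. A bialgebra pairing $B^+\otimes B^-\to\BF$ satisfies
\begin{equation}\label{eqn:pairing}
\la a\tilde a,b\ra=\la a,b_1\ra\la\tilde a,b_2\ra,\qquad \la a,b\tilde b\ra=\la a_2,b\ra\la a_1,\tilde b\ra.
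\end{equation}
The Drinfeld double is $B^+\otimes B^-$, with the multiplication determined by
\begin{equation}\label{eqn:double}
\la a_1,b_1\ra\, a_2b_2=b_1a_1\,\la a_2,b_2\ra\qquad(a\in B^+,\ b\in B^-).
\end{equation}
A topological coproduct on a $\mathbb{Z}$-graded algebra takes values in homogeneous sums of tensors in which the degree of the first factor tends to $+\infty$. Our pairings only couple opposite degrees. Hence the sums in \eqref{eqn:pairing} and \eqref{eqn:double}, and in their iterates, are finite, and the usual construction of the double applies.

\section{The shuffle algebra and its generators}\label{sec:shuffle}

\subsection{}
Let $\zeta(x)=\frac{q-xq^{-1}}{1-x}$, and consider the $R$-matrix
\begin{equation}\label{eqn:r}
R(x)=\sum_{i,j}\zeta(x)^{\delta_{ij}}E_{ii}\otimes E_{jj}+(q-q^{-1})\sum_{i\neq j}\frac{x^{\delta_{i<j}}}{1-x}\,E_{ij}\otimes E_{ji}.
\end{equation}
It satisfies the Yang--Baxter equation, is finite at $x=0,\infty$, and is the identity at $q=1$. If $P$ is the flip, then $\cR(x)=R(x)P/\zeta(x)$ is regular for $x\neq q^2$, and
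$$
\cR(x)\cR(x^{-1})=1,\qquad \cR(1)=1.
$$

\subsection{}\label{sub:spectators}
Let $w=(w_1,\dots,w_N)$ be a list of parameters, no two having ratio $q^2$, and let $V(w)$ be a copy of $V^{\otimes N}$. If $w'$ is obtained by swapping $w_i$ and $w_{i+1}$, we identify the two spaces by
$$
\cR_{i,i+1}(w_i/w_{i+1}):V(w')\to V(w).
$$
These identifications are consistent, and swapping two equal parameters does nothing. Thus \emph{$V(w)$ depends only on the multiset $w$}.

For any multisets $u,w,w'$, a linear map $X:V(w')\to V(w)$ induces
$$
1_u\otimes X:V(u,w')\to V(u,w),
$$
which does not depend on how the three multisets are ordered. We call the members of $u$ \emph{spectators}. In a composition $X\circ X'$, each map is tacitly supplied with the spectators it needs.

A \emph{$k$-tensor} is an element $X\in\End(V^{\otimes k})(z_1,\dots,z_k)$, regarded as a map $V(pz)\to V(z)$. It is \emph{symmetric} if this map is unchanged when the variables are permuted. The shuffle product of a symmetric $k$-tensor and a symmetric $l$-tensor is
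\begin{equation}\label{eqn:product}
(A*B)(z)=\sum_{z=a\sqcup b}\ \prod_{i,j}\omega(a_i,b_j)\cdot A(a)\circ B(b),\qquad \omega(x,y)=\zeta\Big(\frac xy\Big)\zeta\Big(\frac y{px}\Big),
\end{equation}
where $|a|=k$ and $|b|=l$. It is symmetric, and the product is associative because composition is.

\begin{definition}\label{def:shuffle}
The space $\CA^+$ is spanned by the symmetric $k$-tensors $X$, for $k\geq0$, which satisfy the following two conditions.
\begin{enumerate}[leftmargin=*,label=\textup{(\alph*)}]
\item The \emph{numerator} $X\prod_{i\neq j}(z_i-pz_j)$ is a Laurent polynomial.
\item \textup{(Wheel conditions.)} Arrange the variables into strings of lengths $\lambda_1,\dots,\lambda_r$. Multiply $X$ by $1-pz_i/z_j$ whenever $z_j$ directly follows $z_i$ in a string, and specialize the $s$-th string to $(y_s,py_s,\dots,p^{\lambda_s-1}y_s)$. This \emph{iterated residue} has the form $1_u\otimes X^\lambda$, where $u=\{p^ey_s:0<e<\lambda_s\}$ and
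$$
X^\lambda:V(p^{\lambda_1}y_1,\dots,p^{\lambda_r}y_r)\to V(y_1,\dots,y_r).
$$
\end{enumerate}
We define $\CA^-$ and its product in the same way, with $p_-$ in place of $p$.
\end{definition}

\noindent These are the definitions of \cite{Tale} in different notation. If the identifications in \eqref{eqn:product} are written as minimal braids, each summand becomes
\begin{equation}\label{eqn:factors}
\text{a product of $A$, $B$, and one $R(a_i/b_j)$ and one $R(b_j/pa_i)$ for each $i,j$,}
\end{equation}
which is the formula of \cite[Proposition 4.5]{Tale}. In \cite[Definition 4.8]{Tale}, the permutations and $R$-matrices surrounding $X^\lambda$ are the braids which bring $u$ to the left and take it back. The scalar factor there can be absorbed in $X^\lambda$. Finally, the $k$-tensors of $\CA^-$ in \cite{Tale} are ours multiplied by $\mathrm{diag}(q^2,\dots,q^{2n})^{\otimes k}$.

The rest of this section applies verbatim to $\CA^-$.

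\subsection{}
For $I_1,\dots,I_k\in\End(V)$, regard $I_j$ as a map $V(pz_j)\to V(z_j)$, and put
\begin{equation}\label{eqn:mu}
\mu_{z_1,\dots,z_k}(I_1\otimes\dots\otimes I_k)=\prod_{i<j}\omega(z_i,z_j)\cdot I_1\circ\dots\circ I_k.
\end{equation}
The linear map $\mu$ is invertible over $\BF(z_1,\dots,z_k)$, since it is the identity at $q=1$. For $A_1,\dots,A_k\in\End(V)[z^{\pm1}]$ we have
\begin{equation}\label{eqn:iterated}
A_1*\dots*A_k=\sum_{\sigma\in\mathfrak{S}_k}\mu_{z_{\sigma(1)},\dots,z_{\sigma(k)}}\big(A_1(z_{\sigma(1)})\otimes\dots\otimes A_k(z_{\sigma(k)})\big).
\end{equation}

\begin{proposition}\label{prop:wheel}
The products \eqref{eqn:iterated} lie in $\CA^+$.
\end{proposition}

\begin{proof}
By \eqref{eqn:factors}, the only possible poles are simple ones at $z_i=pz_j$ and $z_i=z_j$. At a generic point of $z_i=z_j$, the identification which swaps $z_i$ and $z_j$ is regular and equals $1$. By symmetry the residue there is its own negative. This proves (a).

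For (b), note that the composition in \eqref{eqn:mu} is regular at the specialization, so the residue is taken in the scalar factor. A summand of \eqref{eqn:iterated} therefore contributes only if it lists each string in increasing order. Read from right to left, it replaces $p^{\lambda_s}y_s$ by $p^{\lambda_s-1}y_s$, later replaces a copy of $p^{\lambda_s-1}y_s$ by $p^{\lambda_s-2}y_s$, and so on. Since $V(w)$ depends only on the multiset $w$, each step may be applied to the copy created by the previous one. Then the members of $u$ are spectators throughout.
\end{proof}

\begin{theorem}\label{thm:generation}
The products \eqref{eqn:iterated} span $\CA^+$. In particular, $\CA^+$ is an algebra.
\end{theorem}

\subsection{}
We prove the theorem by reduction modulo $\hbar=q-1$. Let $\CO\subset\BF$ be the local ring at $q=1$, and call a tensor \emph{integral} if its numerator has coefficients in $\CO$. Modulo $\hbar$, the product \eqref{eqn:product} becomes the commutative product
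\begin{equation}\label{eqn:classical}
\sum_{z=a\sqcup b}A(a)\otimes B(b).
\end{equation}

Call a tensor \emph{positive} if it tends to $0$ whenever a non-empty set $I$ of its variables is scaled to $0$. Equivalently, every monomial of its numerator has degree greater than $|I|(|I|-1)$ in these variables. This property survives reduction modulo $\hbar$. By \eqref{eqn:factors}, it is also preserved by the shuffle product.

Let $\one$ be the $1$-tensor $\mathrm{Id}_V$. For $m\geq1$ and $g=z^dE_{ij}$ with $d\geq1$, define the $m$-tensor
$$
G_m(g)=\hbar^{1-m}\,[\one,[\one,\dots[\one,g]\dots]]\qquad(m-1\text{ shuffle commutators}).
$$

\begin{lemma}\label{lem:g}
The tensor $G_m(g)$ is integral and positive. Its residue along a single string is $G_m(g)^{(m)}=\alpha\, g(y)$, with $\alpha\in\CO^\times$.
\end{lemma}

\begin{proof}
Integrality holds because \eqref{eqn:classical} is commutative.

For positivity, suppose $B$ is positive, and scale the variables in $I$ to $0$. A summand of $[\one,B]$ tends to $0$ if $I$ meets the variables of $B$. Otherwise $I$ consists of the variable of $\one$, say $z_1$. The map $\one(z_1)$ braids $pz_1$ to the right across the spectators and then braids $z_1$ back. These two operations become mutually inverse as $z_1\to0$, while $\omega$ tends to $\zeta(0)\zeta(\infty)=1$. So the corresponding summands of $\one*B$ and $B*\one$ both tend to $\mathrm{Id}_V\otimes B$, and they cancel.

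By the proof of Proposition \ref{prop:wheel}, the residue of $\one^{*e}*g*\one^{*(m-1-e)}$ along a single string is $\omega_m\,g(p^ey)$, where $\omega_m$ is the iterated residue of $\prod_{i<j}\omega(z_i,z_j)$. This is $(q^{-1}-q)^{m-1}$ times a product of factors $\zeta(p^a)$ with $a\neq0$, and these are units. Hence $\alpha=\hbar^{1-m}\omega_m(p^d-1)^{m-1}$ is a unit.
\end{proof}

\subsection{}
Write the entries of a tensor as $X^{i_1\dots i_k}_{j_1\dots j_k}$, with outputs $i_s$ and inputs $j_s$. Let $\CC_k$ be the space of positive $k$-tensors over $\CO/\hbar$ which are $\mathfrak{S}_k$-invariant in the ordinary sense, satisfy (a), and have the following property:
\begin{equation}\label{eqn:wire}
\text{the residue at $z_t=pz_s$ is $\delta^{i_t}_{j_s}$ times a function of the other indices.}
\end{equation}
The reduction of any integral positive element of $\CA^+$ lies in $\CC_k$. Indeed, the wheel condition for $\lambda=(2,1,\dots,1)$ says that the residue at $z_2=pz_1$ is $\cR_{12}(p^{-1})(1\otimes X^\lambda)$, and $\cR\equiv P$ modulo $\hbar$.

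For $X\in\CC_k$, an iterated residue contains one Kronecker symbol for each pair of consecutive variables in a string. Removing these leaves a tensor $X^\lambda(y_1,\dots,y_r)$, whose $s$-th slot has the first output and the last input of the $s$-th string. It is equivariant under permutations of the strings. By the positivity of $X$, it vanishes as any $y_s\to0$.

\begin{lemma}\label{lem:poles}
If $X\in\CC_k$, then the only poles of $X^\lambda$ are simple ones at $y_t=p^{\lambda_s}y_s$, for $s\neq t$. The residue at such a pole is $\delta^{i_t}_{j_s}X^{\lambda'}$, where $\lambda'$ is obtained by appending string $t$ to string $s$.
\end{lemma}

\begin{proof}
The second claim follows from the first and the definitions. We prove the first by induction on $k-r$, the case $r=k$ being condition (a). Assume it for $\lambda$, and write
$$
X^\lambda=\frac N{\prod_{s\neq t}D_{st}},\qquad D_{st}=1-p^{\lambda_s}y_s/y_t,
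$$
with $N$ a Laurent polynomial. To obtain $X^{\lambda'}$, we restrict to $D_{st}=0$. There $D_{ts}$ is a non-zero constant. For any third string $v$, the factors $D_{sv},D_{vt},D_{tv},D_{vs}$ vanish when $y_v/y_s$ equals
$$
p^{\lambda_s},\qquad p^{\lambda_s-\lambda_v},\qquad p^{\lambda_s+\lambda_t},\qquad p^{-\lambda_v}
$$
respectively. These values are distinct, and the last two are the poles allowed for $\lambda'$.

On the locus $D_{st}=D_{sv}=0$, the tensor $N$ has the form \eqref{eqn:wire} for both $\delta^{i_t}_{j_s}$ and $\delta^{i_v}_{j_s}$. By the first form, an entry vanishes unless $i_t=j_s$, and it does not depend on this common value. As $n\geq2$, we may choose the common value to differ from $i_v$, and then the entry vanishes by the second form. So $N=0$ on this locus, which cancels $D_{sv}$. The same argument with $\delta^{i_t}_{j_s}$ and $\delta^{i_t}_{j_v}$ cancels $D_{vt}$.
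\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generation}]
We first show that the reductions of products of $G$'s span $\CC_k$. Take $0\neq X\in\CC_k$, and let $r$ be the least number of strings for which some $X^\lambda$ is non-zero. By Lemma \ref{lem:poles}, each $X^\lambda$ with $r$ strings has no poles. It is thus a polynomial divisible by $y_1\cdots y_r$, invariant under permutations of strings of equal length.

Now consider the reduction of $G_{\lambda_1}(g_1)*\dots*G_{\lambda_r}(g_r)$. In a summand of \eqref{eqn:classical}, there are no poles between variables of different factors. So its residues with at most $r$ strings vanish, unless the lengths are a permutation of $\lambda$. By Lemma \ref{lem:g}, its residue for $\lambda$ is a non-zero multiple of the symmetrization of $g_1\otimes\dots\otimes g_r$ over strings of equal length. Subtracting such products from $X$, we can therefore increase $r$. The process ends, because $X^{(1,\dots,1)}=X$.

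The positive $k$-tensors in $\CA^+$ of a given homogeneous degree form a finite-dimensional space, since the degree of the numerator in each variable is bounded below. The integral ones form an $\CO$-lattice $\Lambda$ in it, and $\Lambda/\hbar\Lambda\subset\CC_k$. The products of $G$'s of this degree lie in $\Lambda$ and span $\Lambda/\hbar\Lambda$, so they span $\Lambda$ by Nakayama's lemma.

Finally, $\CA^+$ is spanned by homogeneous tensors, and any of these becomes positive after multiplication by a high power of $z_1\cdots z_k$. Both $\CA^+$ and the span of \eqref{eqn:iterated} are stable under multiplication by $(z_1\cdots z_k)^{\pm1}$.
\end{proof}

\section{Quantum toroidal $\fgl_n$}\label{sec:toroidal}

\subsection{}
We take $U$ as in \cite[Definition 3.13]{Tale}, with the Serre relations of \cite{FJMM} when $n=2$. It is generated by the Cartan torus and by the coefficients of currents $x_i^\pm(z)=\sum_k x^\pm_{i,k}z^{-k}$ and $\ph_i^\pm(z)$, where
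$$
x^\pm_{i+n}(z)=x_i^\pm(pz),\qquad \ph^\pm_{i+n}(z)=\ph_i^\pm(pz),\qquad \psi_{s+n}=c\psi_s.
$$
The index $k$ is the \emph{vertical degree}. Since $p$ is not a root of unity, there are unique series $\kappa_s^\pm(z)=\psi_s^{\pm1}+O(z^{\mp1})$ such that
\begin{equation}\label{eqn:kappa}
\ph_i^\pm(z)=\frac{\kappa^\pm_{i+1}(z)}{\kappa_i^\pm(z)},\qquad \kappa^\pm_{s+n}(z)=c^{\pm1}\kappa_s^\pm(pz).
\end{equation}
Their coefficients and the torus generate a subalgebra $U^0$, and the $x_{i,k}^\pm$ generate subalgebras $U^\pm$. We will not need to write down the relations inside $U^0$, $U^+$ or $U^-$. The remaining relations are, for $1\leq i,j\leq n$:
\begin{equation}\label{eqn:kx}
\kappa_s^\epsilon(y)\,x_i^\pm(z)\,\kappa_s^\epsilon(y)^{-1}=g_{si}\Big(\frac y{z\,\oc^{\,\nu}}\Big)^{\mp1}x_i^\pm(z),
\end{equation}
\begin{equation}\label{eqn:xx}
[x_i^+(z),x_j^-(w)]=\frac{\delta_{ij}}{q-q^{-1}}\Big[\delta\Big(\frac z{w\oc}\Big)\ph_i^+(z)-\delta\Big(\frac w{z\oc}\Big)\ph_i^-(w)\Big].
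\end{equation}
Here $\nu=0$ if the signs $\epsilon$ and $\pm$ agree, and $\nu=1$ otherwise. We have $g_{ii}(u)=\zeta(u^{-1})$, $g_{i+1,i}(u)=\zeta(u)$ and $g_{s+n,i}(u)=g_{si}(pu)$, while $g_{si}=1$ if $s\not\equiv i,i+1$ modulo $n$.

\begin{theorem}[{\cite[Definition 2.28, Proposition 2.30]{Tor}}]\label{thm:tor}
The algebra $U=U^-\otimes U^0\otimes U^+$ is the Drinfeld double of the subalgebras generated by $x_i^+,\kappa_s^+$ and by $x_i^-,\kappa_s^-$, for a coproduct with
\begin{align*}
\Delta x_i^+(z)&=x_i^+(z)\otimes1+\ph_i^+(z)\otimes x_i^+(z/\oc_1),\\
\Delta x_i^-(z)&=1\otimes x_i^-(z)+x_i^-(z/\oc_2)\otimes\ph_i^-(z).
\end{align*}
The pairing between $U^+$ and $U^-$ is non-degenerate.
\end{theorem}

\noindent Here $\oc_1=\oc\otimes1$ and $\oc_2=1\otimes\oc$. The reference sets $\oc=1$, which affects neither $U^\pm$ nor the pairing between them.

\subsection{}
Let $H\subset U$ be generated by $U^0$ and by the $x_i^\pm(z)$ with $1\leq i<n$. This is the \emph{vertical} copy of $\uu$, of central charge $\oc$, with $c^{\pm1}$ adjoined (\cite{B}, \cite[\S2.3]{FJMM}). It is generated by Chevalley generators $e_i,f_i$ for $1\leq i\leq n$, a Heisenberg algebra commuting with them, and the torus. For $i<n$ we have $e_i=x_{i,0}^+$, $f_i=x_{i,0}^-$ and $k_i=\psi_{i+1}/\psi_i$. Moreover $k_n=\oc\,\psi_1/\psi_n$, and up to central units
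\begin{align*}
e_n&=k_n\,[\dots[x^-_{1,1},x^-_{2,0}]_q,\dots,x^-_{n-1,0}]_q,\\
f_n&=[x^+_{n-1,0},\dots,[x^+_{2,0},x^+_{1,-1}]_{q^{-1}}\dots]_{q^{-1}}\,k_n^{-1}.
\end{align*}
In the Drinfeld--Jimbo coproduct of $H$, the torus is group-like, the Heisenberg generators are primitive up to powers of $\oc$, and
$$
\Delta e_i=e_i\otimes k_i+1\otimes e_i,\qquad \Delta f_i=f_i\otimes1+k_i^{-1}\otimes f_i.
$$
(The generators used in \cite{Tale} are $e_ik_i^{-1}$ and $k_if_i$.) The algebra $H$ is the double of its Borel subalgebras $H^\geq$ and $H^\leq$. In their pairing $c$ and $\oc$ behave like $1$, and the pairing is non-degenerate once we set $c=\oc=1$.

\begin{theorem}[\cite{DF,RS}]\label{thm:df}
There are $n\times n$ matrices of power series $L^\pm(x)$ in $x^{\mp1}$, whose coefficients together with the torus generate $H^\geq$ and $H^\leq$ respectively, such that
\begin{equation}\label{eqn:cop l}
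\begin{aligned}
\Delta L^+(x)&=(1\otimes L^+(x\oc_1))(L^+(x)\otimes1),\\
\Delta L^-(x)&=(1\otimes L^-(x))(L^-(x\oc_2)\otimes1),
\end{aligned}
\end{equation}
and $\la L_1^+(x),L_2^-(y)\ra$ is a scalar series times $R(x/y)^{-1}$. They factor as
$$
L^\pm=\sE^\pm\sK^\pm\sF^\pm,\qquad \sK^\pm=\mathrm{diag}(\kappa_1^\pm,\dots,\kappa_n^\pm)^{-1},
$$
with $\sE^\pm$ upper and $\sF^\pm$ lower unitriangular. For $i<n$, up to non-zero scalars,
$$
x_i^+(z)=\sE^+_{i,i+1}(z)-\sE^-_{i,i+1}(z\oc),\qquad x_i^-(z)=\sF^+_{i+1,i}(z\oc)-\sF^-_{i+1,i}(z).
$$
\end{theorem}

\noindent The matrices of \cite{DF} correspond to the inverses of ours, with $\oc$ distributed symmetrically. Their diagonal part determines $\sK^\pm$ up to a common factor, which is a group-like exponential in the Heisenberg generators. We have chosen this factor to match \eqref{eqn:kappa}. The choice only affects the scalar series in the pairing, whose value we will not need.

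\subsection{}\label{sub:evaluation}
The evaluation representation $\rho_z:H\to\End(V)[z^{\pm1}]$ is given by
\begin{equation}\label{eqn:rho}
\rho_z(a)=\la a,L^-(z)^{-1}\ra\quad(a\in H^\geq),\qquad \rho_z(b)=\la L^+(z),b\ra\quad(b\in H^\leq).
\end{equation}
It sends $c,\oc$ to $1$, and $L_0^\pm(x)$ to a scalar series times $R_{01}(x/z)$. Up to scalars, it sends $e_i$ to $E_{i+1,i}$ for $i<n$, and $e_n$ to $zE_{1n}$. We note three consequences.
\begin{enumerate}[leftmargin=*,label=(E\arabic*)]
\item Let $H$ act on $V(w_1,\dots,w_N)$ as $\rho_{w_N}\otimes\dots\otimes\rho_{w_1}$. Then $L_0^\pm(x)$ acts as a multiple of $R_{01}(x/w_1)\cdots R_{0N}(x/w_N)$. By the Yang--Baxter equation, the identifications of Subsection \ref{sub:spectators} are $H$-linear.
\item Since $S^2(e_i)=q^2e_i$, the representations $\rho_z\circ S^{-2}$ and $\rho_{q^{-2n}z}$ agree on the $e_i$, up to conjugation by a constant diagonal matrix.
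\item Take a tensor product of modules $V(w_j)$ and their duals, where the $w_j$ are distinct and non-zero at $q=1$. Then the $e_i$ generate its full endomorphism algebra. It suffices to see this at $q=1$, where they generate a Lie algebra containing $t\,\fsl_n[t]$, which acts through independent copies of $\fsl_n$.
\end{enumerate}

\begin{theorem}[Miki \cite{M1,M2}, in the form of {\cite[\S2.4]{FJMM}}]\label{thm:miki}
There is an automorphism $\theta$ of $U$ such that, for $1\leq i\leq n$,
$$
\theta(e_i)=x^+_{i,0},\quad \theta(f_i)=x^-_{i,0},\quad \theta(\psi_i)=\psi_i,\quad \theta(\oc)=c,\quad \theta(c)=\oc^{\,-1}.
$$
It takes the vertical $\uu$ to the horizontal one. If the $n$-th simple root has multiplicity $-k$ in the degree of $a$, then $\theta(a)$ has vertical degree $k$.
\end{theorem}

\noindent The algebra of \cite{FJMM}, with $q_2=q^2$ and $q_3=\oq^{2/n}$, is generated by our $x_i^\pm$, $\ph_i^\pm$ and $\oc^{\pm1}$, after rescaling the variable of each current. We obtain $U$ by adjoining $\psi_1^{\pm1}$, and $\theta$ extends because it preserves finite weights. The central units in $e_n,f_n$ are absorbed by an automorphism $x_n^\pm(z)\mapsto u^{\pm1}x_n^\pm(z)$. For the description of the horizontal subalgebra by shuffle elements of slope zero, which is the one used in \cite{Tale}, see \cite{FT}.

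\section{The extended algebras}\label{sec:extended}

\subsection{}
Make $M=\End(V)[z^{\pm1}]$ into a left and a right $H$-module by
$$
h\tr X=\rho_z(h_1)\,X\,\rho_{pz}(Sh_2),\qquad X\tl h=S^{-1}(h)\tr X.
$$
Thus $M=\Hom(V(pz),V(z))$. We use the principal grading, in which $\deg e_i=1$ and $\deg z^dE_{ij}=nd+i-j$. The graded dual $M^*$ is a left $H$-module by the rule $\la X,h\tr Y\ra=\la X\tl h,Y\ra$.

Set $c=\oc=1$ until Subsection \ref{sub:central}. Let $T(M)$ and $T(M^*)$ be the tensor algebras, graded also by \emph{length}. Form the smash products
$$
\CT^+=H^\geq\otimes T(M),\qquad \CT^-=H^\leq\otimes T(M^*),
$$
in which, for $X\in M$ and $Y\in M^*$,
\begin{equation}\label{eqn:smash}
hX=(h_1\tr X)h_2,\quad\text{equivalently}\quad Xh=h_2(X\tl h_1),\qquad\quad hY=(h_2\tr Y)h_1.
\end{equation}
We extend the coproducts of $H^\geq$ and $H^\leq$ to the new generators by
\begin{equation}\label{eqn:cop}
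\Delta X=X\otimes1+X'\otimes X'',\qquad \Delta Y=Y'\otimes Y''+1\otimes Y,
\end{equation}
where the sums $X'\otimes X''\in H^\geq\,\widehat\otimes\, M$ and $Y'\otimes Y''\in M^*\,\widehat\otimes\, H^\leq$ are defined by
$$
X'\otimes X''=L^+(z)XL^+(pz)^{-1},\qquad \la X,Y'\ra Y''=\big\la L^-(z)XL^-(pz)^{-1},Y\big\ra.
$$
By \eqref{eqn:pairing} and \eqref{eqn:rho}, for $a\in H^\geq$ and $b\in H^\leq$ we have
\begin{equation}\label{eqn:coaction}
\la X',b\ra X''=b\tr X,\qquad \la a,Y''\ra Y'=a\tr Y.
\end{equation}

\begin{proposition}\label{prop:extended}
There is a pairing $\CT^+\otimes\CT^-\to\BF$ which extends the pairings on $H^\geq\otimes H^\leq$ and $M\otimes M^*$. Its radicals are $H^\geq\otimes J^+$ and $H^\leq\otimes J^-$, for ideals $J^+\subset T(M)$ and $J^-\subset T(M^*)$. Put $\CN^+=T(M)/J^+$ and $\CN^-=T(M^*)/J^-$. Then \eqref{eqn:cop} makes
$$
\tCN^+=H^\geq\otimes\CN^+\qquad\text{and}\qquad\tCN^-=H^\leq\otimes\CN^-
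$$
into topological bialgebras, and the pairing between them satisfies \eqref{eqn:pairing}.
\end{proposition}

\begin{proof}
The coproduct respects the first relation in \eqref{eqn:smash} if
\begin{equation}\label{eqn:yd}
h_1X'\otimes(h_2\tr X'')=(h_1\tr X)'h_2\otimes(h_1\tr X)''.
\end{equation}
Pair the first factors with $b\in H^\leq$ and use \eqref{eqn:coaction}. The equation becomes the relation \eqref{eqn:double} of $H$, applied to $X$. So \eqref{eqn:yd} holds by non-degeneracy. Coassociativity on $X$ follows from \eqref{eqn:cop l}. Thus $\CT^+$ is a topological bialgebra, and its graded dual is an algebra under the second rule in \eqref{eqn:pairing}.

We map $\CT^-$ to this dual. An element $b\in H^\leq$ goes to $\la\cdot,b\ra$, extended by zero in positive length. An element $Y\in M^*$ goes to $hX\mapsto\e(h)\la X,Y\ra$, extended by zero outside length one. Both sides of $bY=(b_2\tr Y)b_1$ are supported in length one. On $hX$, the left side takes the value $\la h,b\ra\la X,Y\ra$, and the right side takes the value
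$$
\la hX',b_1\ra\la X'',b_2\tr Y\ra=\la h,b_1\ra\la b_2\tr X,b_3\tr Y\ra=\la h,b\ra\la X,Y\ra.
$$
So the pairing is well defined.

The first rule in \eqref{eqn:pairing} holds when $b\in H^\leq$. It also holds when $b=Y$, because $\la Xh,Y\ra=\la X\tl h,Y\ra=\la X,Y'\ra\la h,Y''\ra$. Since $\Delta$ is multiplicative on $\CT^+$, the rule passes to products of such $b$. Hence both radicals are ideals, and the coproduct of $\CT^+$ descends to the quotient. On the quotient of $\CT^-$, the multiplicative extension of \eqref{eqn:cop} is the transpose of the product, so it is well defined and coassociative.

Finally, $\Delta(T(M))\subset\CT^+\,\widehat\otimes\,T(M)$ and $\Delta(T(M^*))\subset T(M^*)\,\widehat\otimes\,\CT^-$. This gives
\begin{equation}\label{eqn:factor}
\la hx,by\ra=\la h,b\ra\la x,y\ra
\end{equation}
for $h\in H^\geq$, $b\in H^\leq$, $x\in T(M)$ and $y\in T(M^*)$, so the radicals have the stated form.
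\end{proof}

\subsection{}\label{sub:central}
We now restore the central elements, by tensoring $\tCN^\pm$ with $\BF[c^{\pm1},\oc^{\pm1}]$ and letting $c,\oc$ be group-like and pair like $1$. Give $z$ vertical degree $1$. For an element of $\tCN^\pm$ of length $l$ and vertical degree $d$, put $\tau=c^{\pm l}\,\oc^{\,-d}$. Replace the two coproducts by
$$
a\mapsto a_1\tau(a_2)\otimes a_2\qquad\text{and}\qquad b\mapsto b_1\otimes b_2\tau(b_1).
$$
Since $\tau$ is multiplicative and central, all the axioms persist. On $H^\geq$ and $H^\leq$ we recover \eqref{eqn:cop l}, that is, the Drinfeld--Jimbo coproduct.

The pairing is invertible for convolution, since it is so in length zero. We may therefore form the Drinfeld double of $\tCN^+$ and $\tCN^-$:
$$
\CD=\CN^+\otimes H\otimes\CN^-.
$$
By \eqref{eqn:double} and \eqref{eqn:coaction}, the relations \eqref{eqn:smash} hold in $\CD$ for all $h\in H$. Taking $a=X$ and $b=Y$ in \eqref{eqn:double} gives
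\begin{multline}\label{eqn:commutator}
[X,Y]=c\,\big\la L^+(z/\oc)\,X(z/\oc)\,L^+(pz/\oc)^{-1},Y\big\ra\\
-c^{-1}\big\la L^-(z)\,X(z\oc)\,L^-(pz)^{-1},Y\big\ra.
\end{multline}

\section{The double}\label{sec:double}

\subsection{}
We first locate the currents of color $n$ in $\CD$. Define series $\xi(w)$ and $\eta(w)$, with coefficients in $M$ and $M^*$, by $\xi(w)=\delta(z/w)E_{n1}$ and $\la X,\eta(w)\ra=X_{n1}(w)$.

\begin{proposition}\label{prop:currents}
Relations \eqref{eqn:kx} and \eqref{eqn:xx} hold in $\CD$ for the currents of $H$ together with
$$
x_n^+(w)=\eta(w\oc),\qquad x_n^-(w)=\frac{\xi(w\oc)}{q^{-1}-q}.
$$
These elements generate $\CD$.
\end{proposition}

\begin{proof}
The Gauss decomposition gives $L^\pm_{nn}=(\kappa_n^\pm)^{-1}$ and $((L^\pm)^{-1})_{11}=\kappa_1^\pm$. So the $(n,1)$ entry of $c^{\pm1}L^\pm(z)E_{n1}L^\pm(pz)^{-1}$ is
$$
c^{\pm1}\kappa_1^\pm(pz)/\kappa_n^\pm(z)=\ph_n^\pm(z).
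$$
Thus \eqref{eqn:commutator} yields \eqref{eqn:xx} for $i=j=n$.

By Subsection \ref{sub:evaluation}, $X\tl L_0^\pm(y)$ is a scalar series times $R_{10}(z/y)\,X_1\,R_{01}(y/pz)$. We read off from \eqref{eqn:r} that the matrix $N^\pm(y)=\xi(w)\tl L^\pm(y)$ is lower triangular, and that $\widetilde N^\pm(y)=L^\pm(y)\tr\eta(w)$ is upper triangular. Their diagonal entries are $d_s^\pm(y/w)\xi(w)$ and $d_s^\pm(y/w)\eta(w)$, for the same scalar series $d_s^\pm$. By \eqref{eqn:cop l} and \eqref{eqn:smash},
\begin{align*}
\xi L^+(y)&=L^+(y)N^+(y),& \xi L^-(y)&=L^-(y)N^-(y\oc),\\
L^+(y)\eta&=\widetilde N^+(y\oc)L^+(y),& L^-(y)\eta&=\widetilde N^-(y)L^-(y).
\end{align*}
Substituting $L=\sE\sK\sF$, these equations become
$$
(\sE^{-1}\xi\sE)\,\sK=\sK\,(\sF N\sF^{-1}),\qquad \sK\,(\sF\eta\sF^{-1})=(\sE^{-1}\widetilde N\sE)\,\sK.
$$
In each of them, one side is upper triangular and the other is lower triangular, so both sides are diagonal. It follows that $\xi$ commutes with $\sE^\pm$ and $\eta$ commutes with $\sF^\pm$. This gives \eqref{eqn:xx} when exactly one of $i,j$ equals $n$. The diagonal entries give \eqref{eqn:kx} for $i=n$, with $d_s^\epsilon$ in place of $g_{sn}$.

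To see that $d_s^\epsilon=g_{sn}$, conjugate \eqref{eqn:xx} for $i=j=n$ by $\kappa_s^\epsilon(y)$. The two terms on the right carry different powers of $c$. The one containing $\ph_n^{-\epsilon}$ shows that
$$
\kappa_s^\epsilon(y)\,\ph_n^{-\epsilon}(w)\,\kappa_s^\epsilon(y)^{-1}=\bigg[\frac{d_s^\epsilon(y/w\oc)}{d_s^\epsilon(y\oc/w)}\bigg]^{\epsilon}\ph_n^{-\epsilon}(w).
$$
The same computation in $U$ gives this formula with $g_{sn}$. Both are identities in $H$, where $\oc$ is transcendental, so $d_s^\epsilon/g_{sn}$ is constant. The constant is $1$, because $E_{n1}$ has the same weight as $x_n^-$.

By (E3), the graded $\BF[z^{\pm1}]$-submodule $H\tr\BF[z^{\pm1}]E_{n1}$ of $M$ has full rank, so it equals $M$. Likewise the coefficients of $\eta$ generate $M^*$. Together with \eqref{eqn:smash}, this proves the last claim.
\end{proof}

\subsection{}
The other relations of $U$ will come for free. Let $\pi_U$, $\pi_H$ and $\pi_\CD$ be the projections onto the middle factors of
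$$
U=U^-\otimes U^0\otimes U^+,\quad H=(U^-\cap H)\otimes U^0\otimes(U^+\cap H),\quad \CD=\CN^+\otimes H\otimes\CN^-.
$$

\begin{lemma}\label{lem:ideals}
None of the kernels of $\pi_U$, $\pi_H$ and $\pi_\CD$ contains a non-zero two-sided ideal.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:tor} and Proposition \ref{prop:extended}, each of the three algebras is a double. Its outer factors $N^\pm$ are graded by length and are non-degenerately paired. In this proof, ``degree'' means vertical degree for $U$ and $H$, and principal degree for $\CD$. We also grade the middle factor $D^0$ by \emph{height}. For $D^0=H$, this is the power of $c$. For $D^0=U^0$, we give $\kappa_s^\pm$ height $\pm s$, and $c,\oc$ heights $n,0$, so that $\ph_i^\pm$ has height $\pm1$.

For $a\in N^+$, the coproduct is a sum of terms $\tilde ah\otimes a_2$, where $\tilde a,a_2\in N^+$ and $h\in D^0$ has height equal to the length of $a_2$. For $b\in N^-$, it is a sum of terms $b_1\otimes\tilde bh$, where the height of $h$ is minus the length of $b_1$. Let $a'\otimes a''$ be the part of $\Delta a$ with $\tilde a$ of length zero. If $a$ is homogeneous for all gradings, then
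\begin{equation}\label{eqn:leading}
a'\otimes a''=(\text{element of the torus})\otimes a+(\text{terms with }\deg a''<\deg a).
\end{equation}

Consider the order $N^-\otimes D^0\otimes N^+$, with projection $\pi$. For $a\in N^+$ and $b\in N^-$ of length $k$, we claim that
\begin{equation}\label{eqn:top}
\pi(ab)=a'\la a'',b\ra+(\text{terms of height}<k).
\end{equation}
Indeed, $\pi$ takes the right side of \eqref{eqn:double} to $a'\la a'',b\ra$. On the left side, the term with $b_1=1$ gives $\pi(ab)$. By induction on $k$, the terms with $b_1$ of length $j>0$ have height at most $k-2j$.

Now take $0\neq u=\sum b_ih_{ij}a_j$, where $h_{ij}\in D^0$, and $b_i\in N^-$, $a_j\in N^+$ are linearly independent homogeneous families. Choose a minimal pair of lengths $(l,k)$ which occurs in $u$. Restrict $i$ and $j$ to these lengths, so that $(h_{ij})$ is a non-zero matrix. Choose homogeneous $a^i\in N^+$ and $b^j\in N^-$ dual to the $b_i$ and $a_j$. By minimality,
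$$
\pi(a^iub^j)=\sum_{i',j'}\pi(a^ib_{i'})\,h_{i'j'}\,\pi(a_{j'}b^j).
$$
Order the indices by degree. By \eqref{eqn:leading} and \eqref{eqn:top}, the components of top height of the matrices $\pi(a^ib_{i'})$ and $\pi(a_{j'}b^j)$ are triangular with invertible diagonal. So some $\pi(a^iub^j)$ is non-zero, and the ideal generated by $u$ is not contained in $\ker\pi$.

For the order $N^+\otimes D^0\otimes N^-$, exchange the roles of the two sides of \eqref{eqn:double}. Then $\pi(ba)$ equals $\la a,b'\ra b''$ plus terms of height greater than $-k$, where $b'\otimes b''$ is the part of $\Delta b$ with $\tilde b$ of length zero. The rest of the argument is the same, using components of lowest height.
\end{proof}

\begin{theorem}\label{thm:iso}
There is an isomorphism $U\cong\CD$ which is the identity on $H$ and is given on $x_n^\pm(w)$ by Proposition \ref{prop:currents}.
\end{theorem}

\begin{proof}
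Let $\widehat U$ be generated by $U^0$ and by symbols $x_{i,k}^\pm$, subject only to \eqref{eqn:kx} and \eqref{eqn:xx}. We have surjections $\alpha:\widehat U\to U$ and $\beta:\widehat U\to\CD$. Put $\pi=\pi_H\pi_\CD$. The map $\pi_\CD$ is $H$-linear on both sides, so it takes ideals of $\CD$ to ideals of $H$. By Lemma \ref{lem:ideals}, $\ker\pi$ contains no non-zero ideal.

The algebra $\widehat U$ is spanned by $U^0$ and by elements of the forms $x^-_{i,k}u$ and $ux^+_{i,k}$. Both $\pi_U\alpha$ and $\pi\beta$ are the identity on the former and vanish on the latter, so they are equal. Therefore $\beta(\ker\alpha)$ is an ideal inside $\ker\pi$, and $\alpha(\ker\beta)$ is an ideal inside $\ker\pi_U$. Both are zero, hence $\ker\alpha=\ker\beta$.
\end{proof}

\subsection{}
It remains to compute $\CN^\pm$, for which we may again set $c=\oc=1$. Define
$$
\Theta(X_1\otimes X_2)=X_2''\otimes(X_1\tl X_2').
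$$
This is the inverse of the braiding $X_1\otimes X_2\mapsto(X_1'\tr X_2)\otimes X_1''$, so it is $H^\geq$-linear by \eqref{eqn:yd}. Write $M_z$ for $M$ with variable $z$. Then $\Theta$ is a map $M_{z_1}\otimes M_{z_2}\to M_{z_2}\otimes M_{z_1}$ whose matrix entries are power series in $z_1/z_2$. For $\sigma\in\mathfrak{S}_k$, let $\Theta_\sigma$ be the product of copies of $\Theta$ along a reduced word. We have
\begin{equation}\label{eqn:gram}
\la X_1\cdots X_k,Y_1\cdots Y_k\ra=\sum_{\sigma\in\mathfrak{S}_k}\big\la\Theta_\sigma(X_1\otimes\dots\otimes X_k),Y_1\otimes\dots\otimes Y_k\big\ra.
\end{equation}
Indeed, by \eqref{eqn:pairing} the left side equals
$$
\sum_j\la X_j'',Y_1\ra\la X_1\cdots X_{j-1}X_j'X_{j+1}\cdots X_k,Y_2\cdots Y_k\ra.
$$
Moving $X_j'$ to the left by \eqref{eqn:smash} and using \eqref{eqn:factor} produces $\Theta_{12}\cdots\Theta_{j-1,j}$, and we conclude by induction.

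\begin{proposition}\label{prop:nichols}
We have $\CN^+\cong\CA^+$ and $\CN^-\cong\CA^{-,\op}$, by isomorphisms which take elements of length $k$ to $k$-tensors.
\end{proposition}

\begin{proof}
The map $\mu_{z_1,z_2}$ of \eqref{eqn:mu} goes from $M_{z_1}\otimes M_{z_2}$ to $\Hom(V(pz_1,pz_2),V(z_1,z_2))$. It is $H$-linear by (E1), since adding spectators and composing maps are $H$-linear operations. By (E3) and Schur's lemma, $\Theta$ is a scalar multiple of $\mu_{z_2,z_1}^{-1}\,\mu_{z_1,z_2}$.

We compare the two maps on $E_{n1}\otimes E_{n1}$, which spans its weight space. By \eqref{eqn:r},
\begin{equation}\label{eqn:corner}
\mu_{z_1,z_2}(E\otimes E)=\zeta(z_1/z_2)\,E\otimes E\qquad\text{for }E=E_{n1}\text{ or }E=E_{1n}.
\end{equation}
On the other hand, $\Theta$ takes $E_{n1}\otimes E_{n1}$ to $E_{n1}\otimes(E_{n1}\tl\ph_n^+(z_2))$, by the first paragraph of the proof of Proposition \ref{prop:currents}. By \eqref{eqn:smash}, the action $\tl\,\ph_n^+$ on $E_{n1}$ is given by the same factor as the conjugation $(\ph_n^+)^{-1}x_n^-\,\ph_n^+$. By \eqref{eqn:kx}, this factor is
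\begin{equation}\label{eqn:scalar}
\zeta(z_1/z_2)/\zeta(z_2/z_1).
\end{equation}
So the multiple is $1$. In other words, $\Theta$ is rational and $\mu_{z_2,z_1}\Theta=\mu_{z_1,z_2}$.

The same identity holds for any two adjacent factors in \eqref{eqn:mu}, since all other variables are spectators for these two steps. By \eqref{eqn:iterated},
$$
X_1*\dots*X_k=\mu_{z_1,\dots,z_k}\Big(\sum_\sigma\Theta_\sigma(X_1\otimes\dots\otimes X_k)\Big),
$$
where the variables on the right are labeled by their positions in the output. In a reduced word, two variables cross at most once, so all the terms of \eqref{eqn:gram} are expanded in the same region $z_1\gg\dots\gg z_k$. Hence $J^+$ is the kernel of the rational operator $\sum\Theta_\sigma$. As $\mu$ is invertible, $J^+$ is the kernel of $T(M)\to\CA^+$. This map is onto by Theorem \ref{thm:generation}.

Similarly, $J^-$ is the kernel of the transpose of $\sum\Theta_\sigma$. Here we label the variables by their positions in the input, and the common region is $z_1\ll\dots\ll z_k$. Identify $M^*$ with $\End(V)[z^{\pm1}]$ by the constant term of the trace. Then
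$$
h\tr Y=\rho_{pz}(h_1)\,Y\,\rho_z(S^{-1}h_2).
$$
By (E2), as a module over the $e_i$ we have
$$
M^*\cong\Hom(V(q^{-2n}z),V(pz))=\Hom(V(p_-z'),V(z')),\qquad z'=pz.
$$
After we reverse the order of the tensor factors, the transpose of $\Theta$ is a map $M^*_{z_1}\otimes M^*_{z_2}\to M^*_{z_2}\otimes M^*_{z_1}$ which commutes with the $e_i$. It acts on $E_{1n}\otimes E_{1n}$ by \eqref{eqn:scalar}. In view of \eqref{eqn:corner}, the argument above applies with $p_-$ in place of $p$. Because the order was reversed, it gives $\CN^-\cong\CA^{-,\op}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By construction, $\CD=\CN^+\otimes H\otimes\CN^-$ is the Drinfeld double of the topological bialgebras
$$
\tCN^+=\CN^+\otimes H^\geq\qquad\text{and}\qquad\tCN^-=\CN^-\otimes H^\leq,
$$
whose coproducts extend the Drinfeld--Jimbo coproduct of $H$. By Proposition \ref{prop:nichols}, $\CN^+\cong\CA^+$ and $\CN^-\cong\CA^{-,\op}$.

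Transport all of this to $U$ by the isomorphism of Theorem \ref{thm:iso}, followed by $\theta$. By Theorem \ref{thm:miki}, $H$ goes to the horizontal subalgebra with $\oc^{\pm1}$ adjoined, and its Chevalley generators go to the $x^\pm_{i,0}$. Before $\theta$ is applied, the $n$-th simple root has multiplicity $\mp k$ in the degree of any $k$-tensor of $\CA^\pm$. Its image therefore has vertical degree $\pm k$.
\end{proof}

\end{document}
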